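\documentclass[a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}[1]{M^{\gr}_{#1}}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Graded classification for infinite graphs]{The graded classification of Leavitt path algebras of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

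\subjclass[2020]{16S88, 16W50, 37B10}

\keywords{Leavitt path algebra, talented monoid, graded Grothendieck group, Graded Classification Conjecture, periodic orbit}


\begin{abstract}
The talented monoid of a graph is the positive cone of the graded Grothendieck group of its Leavitt path algebra. It was conjectured to be a complete graded invariant, and this is now known to fail for finite graphs. We show that infinite graphs behave differently. Suppose that each strongly connected component of a countable graph is a cycle or has infinitely many edges. We prove that the talented monoid, together with the number of periodic orbits of each length in each component, classifies the algebra up to graded Morita equivalence. With the scale added, it classifies the algebra up to graded isomorphism. The orbit numbers cannot be omitted, even for row-finite graphs, but when there are finitely many vertices they can be read from the monoid. Consequently the Graded Classification Conjecture holds for these unital algebras, and in particular for every simple unital Leavitt path algebra of a countably infinite graph.
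\end{abstract}

\maketitle

\section{Introduction}

Much of the work on Leavitt path algebras has been directed at finding an invariant which classifies them. In the graded setting the natural candidate is the graded Grothendieck group. For a row-finite graph $E$ and a field $K$, the positive cone of $K_0^{\gr}(L_K(E))$ is the \emph{talented monoid}
\[
\M{E}=\Big\langle\, t^iu,\ u\in E^0,\ i\in\Z \ \Big\vert\ t^iu=\sum_{e\in s^{-1}(u)}t^{i+1}r(e),\ u\text{ not a sink}\,\Big\rangle ,
\]
on which $\Z$ acts by powers of $t$. For an arbitrary graph, $\M{E}$ denotes the monoid of graded finitely generated projective $L_K(E)$-modules, which has a similar presentation \cite{ahls}. Hazrat and Li \cite{HL} showed that this monoid detects cycles with and without exits, simplicity, and the ideal structure of $L_K(E)$. They offered these results as evidence for the following conjecture from \cite{hazrat}. It was posed for finite graphs, and has since been considered for arbitrary ones (see \cite{CH,vas}).

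\begin{conjecture}[Graded Classification Conjecture]\label{conj}
For graphs $E$ and $F$ with finitely many vertices, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item Some $\Z$-module isomorphism $\M{E}\to\M{F}$ sends $\sum_{u\in E^0}u$ to $\sum_{u\in F^0}u$.
\item The algebras $L_K(E)$ and $L_K(F)$ are graded isomorphic.
\end{enumerate}
\end{conjecture}

For finite graphs without sinks or sources, Ara and Pardo \cite{AP} proved the conjecture up to a twist of the multiplication. Recently Bilich and Dor-On \cite{BD} showed that graded Morita equivalence of these algebras is strong shift equivalence of the adjacency matrices. Using the counterexample of Kim and Roush \cite{KR} to Williams' conjecture, they concluded that Conjecture~\ref{conj} is false. For infinite graphs there are positive results at two extremes. Eilers, Ruiz and Sims \cite{ERS} treated amplified graphs, in which every edge has infinitely many parallel copies. Va\v s \cite{vas} treated graphs with disjoint cycles, under finiteness assumptions. Apart from the amplified case, these results say nothing about purely infinite simple algebras.

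The aim of this paper is to classify the Leavitt path algebras of all countable graphs which satisfy

\smallskip
\noindent\textbf{Condition $(\infty)$.} \emph{Every strongly connected component is a cycle or has infinitely many edges.}
\smallskip

\noindent No restriction is placed on the number of components or on the paths between them. Sinks and infinite emitters are allowed.

An isomorphism $\phi:\M{E}\to\M{F}$ matches the components of $E$ with those of $F$. Under Condition $(\infty)$, we prove that \emph{$\phi$ is induced by a graded Morita equivalence if and only if matching components have the same number of periodic orbits of each length}. If $\phi$ also preserves the scale, it is induced by a graded isomorphism (Theorem~\ref{main}). Thus the obstruction of Kim and Roush has no counterpart in an infinite component. The orbit numbers are needed: we give two strongly connected row-finite graphs with the same talented monoid, only one of which has a loop (Example~\ref{example}). For graphs with finitely many vertices, however, the monoid determines these numbers (Proposition~\ref{unital}). It follows that \emph{Conjecture~\ref{conj} is true under Condition $(\infty)$} (Corollary~\ref{corunital}). This is a graded analogue of the theorems of S\o rensen \cite{sorensen} and Ruiz and Tomforde \cite{RT}, where an infinite emitter removes the determinant from the ungraded classification. Together with \cite{BD}, our theorem completes the graded Morita classification of simple Leavitt path algebras of countable graphs (Corollary~\ref{corsimple}).

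The proof is a back-and-forth argument. We regard a graph as a presentation of its monoid and change the presentation by moves which keep all coefficients nonnegative, as in the positive $K$-theory of Boyle and Wagoner \cite{BW}. The main step (Proposition~\ref{exchange}) replaces one relation by a prescribed one while keeping finitely many others. It is modelled on Krieger's embedding theorem \cite{krieger}, in that it needs only spare entropy and enough periodic orbits. The obstruction to the replacement is a single Laurent polynomial. We perturb it into a truncated Euler product $\prod_i(1-t^{n_i})$, a device which also appears in \cite{KOR}, and then remove the factors one at a time.

\section{Graded graphs and their monoids}

In this section we allow edges to have arbitrary degrees, and collect the facts about the resulting monoids which are used later. We refer to \cite{AAS} for Leavitt path algebras and to \cite{LM} for Perron--Frobenius theory.

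\subsection{Graphs}

All graphs are countable. A \emph{first-return path} at $u$ is a closed path based at $u$ which does not pass through $u$ in between. A \emph{periodic orbit} is a closed path which is not a proper power, considered up to rotation. A \emph{component} is a maximal strongly connected subgraph with at least one edge. It is \emph{infinite} if it has infinitely many edges. A \emph{graded Morita equivalence} is a $K$-linear equivalence of the categories of unital graded modules which commutes with the shift. The \emph{scale} of $\M{E}$ consists of the elements which lie below a finite sum of distinct vertices.

\subsection{Graded graphs}\label{gradedsec}

Put $\La=\Z[t,t^{-1}]$ and $\La_+=\N[t,t^{-1}]$. A \emph{graded graph} is a row-finite graph $E$ with a degree function $d:E^1\to\Z$, extended additively to paths, such that every closed path has positive degree. We grade $L_K(E)$ by $d$. We write $o_n(E)\in\N\cup\{\infty\}$ for the number of periodic orbits of degree $n$, and call these the \emph{orbit numbers}. The \emph{period} of a component is the greatest common divisor of the degrees of its closed paths, and the component is \emph{aperiodic} if the period is $1$.

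We specify a graded graph by the \emph{rows}
\[
A_u=\sum_{e\in s^{-1}(u)}t^{d(e)}r(e)\in\La_+E^0
\]
of its regular vertices. The monoid $\M{E}$ is the quotient of $\La_+E^0$ by the identities $t^iu=t^iA_u$. The elements $\rho_u=u-A_u$ of $\La E^0$ are the \emph{basic relations}, their $\La$-linear combinations are the \emph{relations}, and $G_E$ is the quotient of $\La E^0$ by the relations. An \emph{expansion} of $a\in\La_+E^0$ is obtained by repeatedly replacing a summand $t^iu$ by $t^iA_u$. By an \emph{ideal} we mean a $\Z$-invariant order-ideal, and $\id{a}$ is the ideal generated by $a$. For $S\subseteq E^0$, the graph $E_S$ is obtained by deleting all edges with source in $S$. We write $E_u$ for $E_{\{u\}}$.

The covering graph of $E$, with vertices $t^iu$, is acyclic. The next lemma is therefore contained in \cite[\S4, \S5]{AMP} and \cite[\S5]{ahls}.

\begin{lem}\label{known}
Let $E$ be a graded graph.
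\begin{enumerate}[\upshape(i)]
\item $\M{E}$ is the monoid of graded finitely generated projective $L_K(E)$-modules. It is cancellative and has refinement. Thus it is the positive cone of $G_E$, and $G_E$ has the Riesz interpolation property.
\item Two elements of $\La_+E^0$ are equal in $\M{E}$ if and only if they have a common expansion.
\item The ideals of $\M{E}$ correspond to the hereditary saturated subsets of $E^0$, and the quotients by ideals are the monoids of the quotient graphs.
\end{enumerate}
\end{lem}

Since closed paths have positive degree, every finite principal minor of the matrix $1-A$ lies in $1+t\Z[t]$. Hence the basic relations are linearly independent, and a relation $\rho$ has unique \emph{coordinates} $c_u(\rho)\in\La$ with
\[
\rho=\sum_u c_u(\rho)\rho_u .
\]

Any countable graph $E$ gives a graded graph without sinks, by a graded form of desingularisation \cite{DT,AA}. A regular vertex keeps its row, with edges of degree $1$. At a singular vertex $u=u_0$ we add vertices $u_1,u_2,\dots$. The row of $u_{i-1}$ is $u_i$ if $u$ is a sink, and is $t\,r(e_i)+u_i$ if $u$ emits the edges $e_1,e_2,\dots$. The algebra $L_K(E)$ is the full graded corner of the new algebra on the vertices $E^0$, so the monoid is unchanged. The components of the two graphs correspond. Corresponding components have the same monoid and the same orbit numbers, and they are both finite or both infinite.

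\subsection{Components}

We say that $a\in\La_+E^0$ \emph{leads to} a vertex $w$ if there is a path, possibly of length zero, from a vertex occurring in $a$ to $w$. Saturation never adds a vertex which lies on a closed path. So for such a vertex $w$, we have $w\in\id{a}$ if and only if $a$ leads to $w$. In particular the vertices of a component $C$ all generate the same ideal $\id{C}$, and this ideal determines $C$.

We call $a$ \emph{full} if $\id{a}=\M{E}$. At most one component consists of full vertices, and we call it the \emph{top component}. When it exists, the full elements are those which lead to it.

\begin{lem}\label{comp}
Let $E$ and $F$ be graded graphs and $C$ a component of $E$.
\begin{enumerate}[\upshape(i)]
\item The elements of $\id{C}$ which do not lead to $C$ form its largest proper ideal $\id{C}^-$, and $\id{C}/\id{C}^-\cong\M{C}$.
\item $C$ is infinite if and only if $G_C$ is not a torsion $\La$-module.
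\item If $\phi:\M{E}\to\M{F}$ is a $\Z$-module isomorphism, then $\phi\id{C}$ is generated by a unique component $\phi(C)$ of $F$. We have $\M{\phi(C)}\cong\M{C}$, so $\phi(C)$ is infinite if and only if $C$ is.
\item Let $h$ be full in $E$ and let $z$ be a regular vertex. If the ideal of $\M{E_z}$ generated by $h$ contains $z$ and $A_z$, then $h$ is full in $E_z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The vertices in $\id{C}$ which do not lead to $C$ form a hereditary saturated set. In the quotient graph, $C^0$ is hereditary and its saturation is everything.

(ii) If $C$ is finite, then $\det(1-A)$ annihilates $G_C$. Let $C$ be infinite, and suppose that $fw$ is a combination of the $\rho_u$ with $u$ in a finite set $Y$, where $f\in\La$ and $w\in C^0$. Let $\theta(u)\in\Z((t))$ be the sum of $t^{d(\mu)}$ over the paths $\mu$ in $C$ which start at $u$ and end at their first vertex outside $Y$. Then $\theta(\rho_u)=0$ for $u\in Y$, and $\theta(w)\neq0$. Hence $f=0$.

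(iii) The vertices of $F$ which generate $\phi\id{C}$ span a graph with monoid $\phi\id{C}/\phi\id{C}^-\cong\M{C}$. This monoid contains an element $a\ne0$ with $a\geq t^na$ for some $n>0$. Such an inequality involves finitely many rows, and it cannot hold in a finite acyclic graph, whose monoid is free over $\La_+$. So the graph has a closed path.

(iv) The vertices in that ideal form a hereditary saturated subset for $E$.
\end{proof}

\subsection{Roses}

Fix $0<\tau<1$. For $f=\sum f_nt^n$ put $|f|=\sum|f_n|t^n$ and $\|f\|=\sum|f_n|\tau^n$. For a finite graded graph $H$, let $\lambda_H(\tau)$ be the spectral radius of its matrix of rows $A$ at $t=\tau$. We have
\[
\sum_{k\geq1}\tfrac1k\tr A(\tau)^k=-\sum_{n\geq1}o_n(H)\log(1-\tau^n),
\]
so $\lambda_H(\tau)<1$ if and only if $\sum o_n(H)\tau^n<\infty$. We call a finite, strongly connected and aperiodic $H$ \emph{$\tau$-large} if $\lambda_H(\tau)>1$. This says that $\sum o_n(H)t^n$ has radius of convergence less than $\tau$, so it depends only on the orbit numbers.

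A \emph{$\tau$-rose} at a vertex $x$ is a finite set of first-return paths $\mu$ at $x$, whose degrees have greatest common divisor $1$, such that the polynomial $g=\sum t^{d(\mu)}$ satisfies $g(\tau)>1$. Expanding along these paths gives $x\geq gx$. By Perron--Frobenius theory, a strongly connected graph with a $\tau$-large subgraph has a $\tau$-rose at every vertex.

\begin{lem}\label{rose}
Suppose that $E$ has a $\tau$-rose at $x$ with polynomial $g$. There are $\varepsilon>0$ and $n_0$, depending only on $g$ and $\tau$, such that:
\begin{enumerate}[\upshape(i)]
\item $x\geq fx$ in $\M{E}$ for every $f\in\La_+$ with $\|f\|<\varepsilon$;
\item for $n\geq n_0$, concatenations of the paths in the rose give at least $\tau^{-n}$ periodic orbits of degree $n$.
\end{enumerate}
Consequently, if a graded graph has an aperiodic top component which is not a cycle, $a$ is full and $b$ is arbitrary, then $a\geq t^nb$ for all large $n$.
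\end{lem}

\begin{proof}
Write $g=t^j+g_0$. Substituting $x\geq gx$ repeatedly in the term $t^jx$ gives $x\geq g_1x+t^{jk}x$, where $g_1=g_0(1+t^j+\dots+t^{j(k-1)})$. For large $k$ we have $g_1(\tau)>1$, and the exponents of $g_1$ have greatest common divisor $1$. Now
\[
x\geq t^{jk}(1+g_1+\dots+g_1^m)x\qquad\text{for all }m.
\]
By the renewal theorem, the coefficient of $t^n$ in $t^{jk}/(1-g_1)$ exceeds $\tau^{-n}$ for all $n$ beyond some $n_1\geq0$. So (i) holds with $\varepsilon=\tau^{n_1}$.

Subdividing the rose into edges of degree $1$ gives a primitive graph with Perron eigenvalue greater than $\tau^{-1}$, which proves (ii).

For the last assertion take $x$ in the top component. It has a $\tau$-rose if $\tau$ is close to $1$. Since $a\geq t^ix$ and $b\leq fx$ for some $i\in\Z$ and $f\in\La_+$, we can apply (i).
\end{proof}

\section{Periodic orbits and the monoid $\M{E}$}

We first show that the orbit numbers are invariants of the graded algebra. The argument is a variant of the computation of Hochschild homology in \cite{AC}. We keep track of the shift, which is needed when some of the numbers are infinite.

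\begin{prop}\label{invariant}
Let $E$ and $F$ be countable graphs. If $\phi:\M{E}\to\M{F}$ is induced by a graded Morita equivalence, then $o_n(C)=o_n(\phi(C))$ for every component $C$ and every $n$.
\end{prop}

\begin{proof}
We may assume that $E$ and $F$ are graded graphs without sinks. Write $L=L_K(E)$, and write $t$ also for the shift functor. For an ideal $I$, let $T_n(I)$ be the direct sum of the spaces $\operatorname{Hom}(t^nP,P)$, over the graded finitely generated projective modules $P$ with class in $I$, modulo the elements
\[
f\circ g-g\circ t^nf\qquad(f:Q\to P,\ \ g:t^nP\to Q).
\]
The shift induces an operator $\sigma$ on $T_n(I)$, and a graded Morita equivalence preserves these $K[\sigma]$-modules and the maps between them.

By additivity it suffices to use the modules $t^i(uL)$ with $u\in E^0\cap I$. Thus $T_n(I)$ is spanned by classes $(m,i)$, where $m\in uLu$ has degree $n$, subject to $(fg,i)=(gf,i+\deg f)$. For a monomial $m=\mu\nu^*$ we get $(m,i)=(\nu^*\mu,i+d(\mu))$, and $\nu^*\mu$ is zero or a closed path of degree $n$. For a closed path $e\gamma$ we get $(e\gamma,i)=(\gamma e,i+d(e))$. So each periodic orbit of degree $k\mid n$ contributes $k$ classes, which $\sigma$ permutes cyclically, and these classes span $T_n(I)$.

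To see that they are independent, let $L$ act on the vector space whose basis is the set of infinite paths $\omega$. A monomial of degree $n$ fixes at most one of them. Consider the equivalence relation generated by $(e\omega,i)\sim(\omega,i+d(e))$. For an equivalence class $\Omega$, let $\tr_\Omega(m,i)$ be the sum of the diagonal entries of $m$ at those $\omega$ with $(\omega,i)\in\Omega$. For monomials $f$ and $g$, the map $\omega\mapsto g\omega$ is a bijection from the fixed points of $fg$ to those of $gf$, and $(\omega,i)\sim(g\omega,i+\deg f)$. Hence $\tr_\Omega$ is a functional on $T_n(I)$. The functionals given by the classes of the pairs $(\gamma^\infty,i)$ are dual to our spanning set.

It follows that
\[
T_n(\id{C})/T_n(\id{C}^-)\cong\bigoplus_{k\mid n}\big(K[\sigma]/(\sigma^k-1)\big)^{(o_k(C))}.
\]
Let $h\in K[\sigma]$ be the least common multiple of the $\sigma^k-1$ with $k$ a proper divisor of $n$. Let $n'$ be the largest divisor of $n$ which is nonzero in $K$. A primitive $n'$-th root of unity has smaller multiplicity in $h$ than in $\sigma^n-1$, so $\deg h<n$. The image of $h$ on the module above has dimension $(n-\deg h)\,o_n(C)$, and this determines $o_n(C)$.
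\end{proof}

The following example shows that the monoid does not determine the orbit numbers. It is independent of the examples of Kim and Roush.

\begin{example}\label{example}
We use matrices indexed by $\N$. Let $N_i$ have the block $\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ in rows and columns $i,i+1$, and zeros elsewhere. Let $Y_0$ and $Y_1$ be the sums of the $N_i$ over even and odd $i$. Then $Y_0^2=Y_1^2=0$, so $(1+tY_0)(1+tY_1)$ has a row-finite inverse over $\La$. Moreover $Y_0+Y_1=B-B'$, where $B$ has entries $1$ at $(0,0)$ and all $(i+1,i)$, and $B'$ has entries $1$ at all $(i,i+1)$.

Let $E$ have vertices $v_i$ and $h_i$, which we arrange in columns $v$ and $h$. The rows of $v$ are $tBv+th$, and
\[
A_{h_i}=4(t+t^2)\sum_{|j-i|\leq3}(v_j+h_j)-4th_i .
\]
Multiplying the column of relations $v-tBv-th$ by $(1+tY_0)(1+tY_1)$ gives
\[
v-\Big(tB'v+th+t^2\big((B-B')B-Y_0Y_1\big)v+t^3Y_0Y_1Bv+t^2(B-B')h+t^3Y_0Y_1h\Big).
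\]
In the $i$-th entry of the large bracket all coefficients are at least $-3$, only indices $j$ with $|j-i|\leq3$ occur, and the coefficient of $t^2h_i$ is nonnegative. So replacing the term $th_i$ by $tA_{h_i}$ makes all coefficients nonnegative. Let $F$ be the graph with these new rows at the $v_i$ and the old rows at the $h_i$.

The two graphs have the same vertices and the same module of relations, so $\M{E}=\M{F}$. Both are strongly connected, $o_1(E)=1$ and $o_1(F)=0$. All edges have positive degree, so we can subdivide them into edges of degree $1$. We obtain two row-finite graphs with isomorphic talented monoids, whose Leavitt path algebras are purely infinite simple and are not graded Morita equivalent.
\end{example}

This cannot happen when there are finitely many vertices.

\begin{prop}\label{unital}
Let $E$ and $F$ be countable graphs with finitely many vertices, and $\phi:\M{E}\to\M{F}$ a $\Z$-module isomorphism. If a component $C$ of $E$ is a cycle or is infinite, then $o_n(C)=o_n(\phi(C))$ for all $n$.
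\end{prop}

\begin{proof}
By Lemma~\ref{comp}, $C$ and $C'=\phi(C)$ have the same monoid $M$, and they are both finite or both infinite. A finite strongly connected graph is a cycle exactly when its monoid has a nonzero periodic element \cite{HL}, and a cycle of length $n$ has monoid $\N^n$. So we may assume that $C$ and $C'$ are infinite.

Call an edge of $C$ \emph{multiple} if it has infinitely many parallel copies. Let $A$ be the adjacency matrix of the other edges, and $W$ the set of infinite emitters of $C$. For $w\in W$, let $b_w$ be the sum of the distinct ranges of the multiple edges at $w$. Then $M$ is the monoid of the graded graph with vertices $u\in C^0$ and $w_m$ ($w\in W$, $m\geq0$), in which $w_m$ has row $w_{m+1}+tb_w$, and $u$ has row $t\sum_{u'}A_{uu'}u'$, with $u_0$ added if $u\in W$.

For $a\in M$, let $[a]$ be the order-ideal it generates, without using the action of $\Z$. Put $J(a)=\{b\mid mb\leq a\text{ for all }m\}$. Call $a$ \emph{singular} if there is a homomorphism $\chi:[a]\to\N$ with $\chi(a)=1$ and $\chi^{-1}(0)=J(a)$. Each $w_0$ is singular, with $\chi(w_m)=1$ and $J(w_0)=[tb_w]$. We claim that for every singular $a$ there are $w\in W$ and $i\in\Z$ with
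\begin{equation}\label{singular}
t^{-i}a\in w_0+J(w_0)-J(w_0),\qquad [a]=t^i[w_0],\qquad J(a)=t^iJ(w_0).
\end{equation}
Expanding $a$ gives an infinite path in the covering graph along which $\chi=1$, while $\chi=0$ at the range of every edge leaving this path. Suppose that the path contains $t^ju$ for a fixed $u\in C^0$ and infinitely many $j$. These $j$ are congruent modulo the period of $C$. Since $C$ is not a cycle, some edge leaves the path, and its range leads to $t^ju$ for all large $j$ in this congruence class. Then $\chi(t^ju)=0$, a contradiction. So the path ends in a tail $t^iw_m,t^iw_{m+1},\dots$, and $a=t^iw_m+b$ with $\chi(b)=0$. For $b'\in J(a)$ we have $kb'+b\leq a$, hence $kb'\leq t^iw_m$, for all $k$. Thus $J(a)=t^iJ(w_0)$, and \eqref{singular} follows.

Let $\Sigma(w,w')$ be the set of lengths of the paths from $w$ to $w'$ whose first edge is multiple. The quotient $G_C/\sum\La w_0$ is presented by $1-tA$, and the $w_0$ form a basis of $G_C\otimes\mathbb Q(t)$. In this basis, the $w$-coordinate of $u\in C^0$ is the generating function of the paths from $u$ to $w$ without multiple edges. Hence the $w'$-coordinate of an element of $J(w_0)$ is a power series supported on $\Sigma(w,w')$. It follows that the order-ideals $t^i[w_0]$ are pairwise distinct, and that $n\in\Sigma(w,w)$ if and only if $t^nw_0\in J(w_0)$. By \eqref{singular}, the set $\Sigma=\bigcup_w\Sigma(w,w)$ is therefore the same for $C$ and $C'$. For $n\in\Sigma$ both graphs have infinitely many periodic orbits of length $n$.

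Applying \eqref{singular} in both directions gives a bijection between the infinite emitters of $C$ and $C'$. Up to powers of $t$, the transition matrix between the two bases is $1+\Psi$, with $\Psi_{ww'}$ supported on $\Sigma(w,w')$. Compare the lengths of the two quotients of $G_C$ after localising at each height one prime of $\La$. This gives
\[
\det(1-tA')=\det(1+\Psi)\det(1-tA)
\]
up to a unit of $\La$, and the unit is $1$ since all constant terms are $1$. The series $\log\det(1+\Psi)$ is supported on $\Sigma$. So $\tr A^n=\tr A'^n$ for $n\notin\Sigma$, and these traces count all closed paths of length $n$. No divisor of such an $n$ lies in $\Sigma$, and M\"obius inversion gives $o_n(C)=o_n(C')$.
\end{proof}

\section{Moves on graded graphs}

A \emph{move} on a graded graph $E$ is one of the following operations.
\begin{enumerate}
\item[(S)] Add a new source, with any nonzero row in $\La_+E^0$.
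\item[(R)] For each $u$ in a possibly infinite set $S$ of regular vertices, replace $A_u$ by an element of $\La_+E^0$ which is equal to it in $\M{E_S}$.
\end{enumerate}

\begin{lem}\label{moves}
Let $E'$ be obtained from $E$ by a move.
\begin{enumerate}[\upshape(i)]
\item $E'$ is a graded graph, the identity on $E^0$ induces $\M{E}\cong\M{E'}$, and corresponding components have the same orbit numbers.
\item There is a graded isomorphism of $L_K(E)$ onto the corner of $L_K(E')$ on the vertices $E^0$. It fixes the vertices and the edges in the unchanged rows.
\end{enumerate}
\end{lem}

\begin{proof}
For (S) this is clear. For (R), the old and new rows define the same quotient of $\M{E_S}$. For $u\in S$, choose a common expansion in $E_S$ of its two rows. The summands are indexed by paths $e\mu$ in $E$, and also by paths $e'\mu'$ in $E'$, where $e,e'$ have source $u$ and $\mu,\mu'$ lie in $E_S$. This gives a bijection $\theta$ between the two sets of paths which preserves ranges and degrees. For each $e$ we have $\sum_\mu\mu\mu^*=r(e)$. Hence $e\mapsto\sum_\mu\theta(e\mu)\mu^*$ defines a graded $*$-homomorphism, and the same formula with $\theta^{-1}$ defines its inverse.

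A path from $u\in S$ to $S$, of positive length and with no intermediate vertex in $S$, begins with exactly one $e\mu$. Replacing this segment by $\theta(e\mu)$ gives a degree-preserving bijection between such paths in $E$ and in $E'$. This induces a bijection between the periodic orbits which meet $S$.
\end{proof}

We identify the monoids along moves, so a relation remains a relation. By Lemma~\ref{comp}, infinite components remain infinite. We use the following observations throughout.

\begin{enumerate}[(a)]
\item If $u-a$ is a relation with $c_u(u-a)=1$, where $a\in\La_+E^0$, then a move changes $A_u$ to $a$. Indeed $a=A_u$ in $G_{E_u}$, and $\M{E_u}$ is cancellative.
\item A move on $E_Y$ is a move on $E$. It does not change the coordinates of any relation at the vertices of $Y$.
\item If a path starts at $u$ and does not return to $u$ before its end, we can \emph{expand $A_u$ along it}. This move turns the path into an edge.
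\item If $A_u=qu+b$ with $q=t^n$, we can \emph{transfer the loop} to a new vertex $z$. Add $z$ with row $qu+b$, change $A_u$ to $z$, and change $A_z$ to $qz+b$. The same can be done with $z=t^ju$ in place of $z=u$. Conversely, if $A_u=z$ and $A_z=qz+b$, then two moves give $A_u=qu+b$.
\end{enumerate}

\begin{lem}\label{isolate}
Suppose that a periodic orbit of degree $n$ passes through $u$. Finitely many moves give $A_u=t^nu+b$ for some $b$. They add only vertices equal to $u$ in $\M{E}$, and change no old row except that of $u$.
\end{lem}

\begin{proof}
We use Lazard elimination. The orbit is a cyclic word in the first-return paths at $u$. If it has one letter, expand along that letter. Otherwise it contains two different letters. Expand along one of them, $\alpha$, and transfer the resulting loop. The first-return paths at $u$ now correspond to the words $\alpha^j\beta$ with $\beta\ne\alpha$, so the orbit has become a shorter word.
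\end{proof}

The next lemma changes the class of the vertex which carries a loop.

\begin{lem}\label{slide}
Suppose that $A_z=qz+b$ with $q=t^n$, and define $\Phi:G_{E_z}\to G_{E_z}$ by $\Phi(\eta)=q\eta-b$. Let $\eta\in G_{E_z}$, $b'\in\La_+E^0$ and $m\geq0$ satisfy
\[
\eta-\Phi(\eta)=b',\qquad\Phi^m(\eta)\leq0,\qquad\Phi^m(0)\leq\eta .
\]
Finitely many moves produce a new vertex $y$ with $y=z+\eta$ in $G_E$ and $A_y=qy+b'$. They add only vertices which generate $\id{z}$, and change no old row except that of $z$.
\end{lem}

\begin{proof}
The map $\Phi$ is an order isomorphism. Write $\eta'\prec\eta''$ if $\Phi(\eta'')\leq\eta'\leq\eta''$. Then $\Phi^m(0)\prec\dots\prec\Phi(0)\prec0$. Put $\eta_0=\Phi^m(0)$, so that $\Phi^{2m}(\eta)\leq\eta_0\leq\eta$. By Riesz interpolation we can choose successively $\eta_{i+1}$ with
\[
\eta_i,\ \Phi^{2m-i-1}(\eta)\ \leq\ \eta_{i+1}\ \leq\ \eta,\ \Phi^{-1}(\eta_i).
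\]
Then $\eta_0\prec\eta_1\prec\dots\prec\eta_{2m}=\eta$.

It remains to pass in either direction along a step $\eta'\prec\eta''$. Represent $\delta=\eta''-\eta'$ and $\kappa=\eta'-\Phi(\eta'')$ by elements of $\La_+E^0$. Then
\[
\eta'-\Phi(\eta')=q\delta+\kappa,\qquad\eta''-\Phi(\eta'')=\delta+\kappa .
\]
If $z'=z+\eta'$ has row $qz'+q\delta+\kappa$, add $z''$ with row $z'+\delta$, change $A_{z'}$ to $qz''+\kappa$, and change $A_{z''}$ to $qz''+\delta+\kappa$. If $z''=z+\eta''$ has row $qz''+\delta+\kappa$, add $z'$ with row $qz''+\kappa$, change $A_{z''}$ to $z'+\delta$, and change $A_{z'}$ to $qz'+q\delta+\kappa$. The rows of $E_z$ never change, so between steps we may rewrite the current row by any identity in $\M{E_z}$.
\end{proof}

The last two lemmas let us alter one coordinate of a relation. The first copies other coordinates to vertices whose removal does little harm to the graph.

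\begin{lem}\label{mark}
Suppose that $E$ has an infinite aperiodic top component, with a finite strongly connected subgraph $H$. Let $\rho$ be a relation, $\xi\in\La_+E^0$ a full element, $D$ a finite set of vertices, and $Z$ a finite set of full vertices outside $D$. Finitely many moves produce a new vertex $x$ with row $\xi$, and a finite set $X$ of new vertices with row $x$, such that:
\begin{enumerate}[\upshape(i)]
\item $c_x(\rho)=0$, and the $c_u(\rho)$ with $u\in X$ generate the same ideal of $\La$ as the original $c_u(\rho)$ with $u\in Z$;
\item every vertex with an edge to $X$ also has an edge to $x$;
\item the top component contains $x$ and a finite strongly connected subgraph $H'$, disjoint from $X\cup\{x\}$, with the same orbit numbers as $H$.
\end{enumerate}
The moves add only full vertices, and change only rows of full vertices outside $D$.
\end{lem}

\begin{proof}
Put $m=|Z|+1$ and fix a vertex $h$ of $H$. By Lemma~\ref{rose}, $h\geq mt^k\xi$ for some $k$. This inequality holds in $\M{E_w}$ for all but finitely many $w$. Choose such a $w$ in the top component, outside $D$ and $H$, with $c_w(\rho)=0$. Add the source $x$. Since $A_w$ leads to $h$ in $E_w$, a move changes $A_w$ to $mt^jx+b$, where $b$ does not involve $x$. No coordinate of $\rho$ changes, because $c_w(\rho)=0$. Now $x$ lies on a closed path and receives a bundle of $m$ parallel edges.

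Treat the vertices $u\in Z$ in turn. Expand $A_u$ along a path from $u$ to $x$ which has no repeated vertex and avoids the part of $X$ constructed so far. Then $u$ has an edge to $x$, of degree $l$ say. Add a source $u'\in X$ with row $x$, and redirect this one edge to $u'$.

Expansions copy whole bundles, and each step redirects only one edge. So every bundle retains an edge to $x$. This proves (ii). It also shows that the required paths exist and that $x$ stays on a closed path. The step for $u$ gives $u'$ the coordinate $t^lc_u(\rho)$, adds multiples of $c_u(\rho)$ to the coordinates at the intermediate vertices of the path, and changes no other coordinate. This proves (i).

Finally, when an edge $e$ of $H$ is expanded, replace it in $H$ by the new edges $ef$ with $f$ in $H$, and discard $r(e)$ if it has become a source of $H$. The result is strongly connected and has the same orbit numbers. This proves (iii).
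\end{proof}

\begin{lem}\label{perturb}
Let $X$ be a finite set of vertices with row $x$, and let $v\notin X\cup\{x\}$ be a regular vertex with $A_x=v+A_v$. Suppose that $E_{X\cup\{v\}}$ has a $\tau$-rose at $x$, and let $\varepsilon$ be as in Lemma~\ref{rose}. Let $f_u\in\La$ satisfy $\|f_u\|<\varepsilon$ for $u\in X$. Then there is a move which changes only the rows of $X$, leaves each vertex of $X$ with an edge to $x$, and for every relation $\rho$ changes $c_v(\rho)$ to
\[
c_v(\rho)+\sum_{u\in X}f_uc_u(\rho).
\]
\end{lem}

\begin{proof}
For large $k$, Lemma~\ref{rose} gives $x=t^kx+|f_u|(v+A_v)+b_u$ in $\M{E_{X\cup\{v\}}}$, with $b_u\in\La_+E^0$. Give $u$ the row
\[
t^kx+|f_u|(v+A_v)+f_u(v-A_v)+b_u .
\]
It has nonnegative coefficients and equals $x$ in $\M{E_X}$. The old basic relation at $u$ is the sum of the new one, of $f_u\rho_v$, and of a relation of $E_{X\cup\{v\}}$.
\end{proof}

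\section{The classification of $L_K(E)$ via the monoid $\M{E}$}

\subsection{Exchanging one row}\label{setting}

In this subsection we make the following assumptions.
\begin{itemize}
\item $E$ and $F$ are graded graphs without sinks whose monoids have been identified. They have finitely many vertices in common, and a common vertex has the same class in both.
\item $D$ is a set of common vertices which have the same rows in $E$ and $F$.
\item $v$ is a full common vertex outside $D$, and its row $a$ in $F$ involves only common vertices.
\item If the top components exist, they have the same orbit numbers, and they are both cycles or both infinite.
\end{itemize}
A move is \emph{allowed} if it changes no row of $D$. Our goal is to change the row of $v$ in $E$ to $a$ by allowed moves. We write $\rho=v-a$, and $c_u$ for the coordinates of $\rho$ in $E$. By observation (a), it suffices to arrange that $c_v=1$. Let $\Delta$ be the finite subgraph of $F$ formed by the rows of $D\cup\{v\}$, and $\Delta^+$ its subgraph on the full vertices.

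\begin{lem}\label{bezout}
If the top components exist, then the $c_u$ with $u$ full and $u\notin D$ generate the unit ideal of $\La$.
\end{lem}

\begin{proof}
Deleting the vertices which are not full amounts to factoring out the largest proper ideal, and leaves the remaining coordinates unchanged. So assume that all vertices are full. Lift the identification $G_E=G_F$ to a linear map $\psi:\La E^0\to\La F^0$ which fixes the common vertices. It sends relations to relations. It fixes the element $\rho-\sum_{u\in D}c_u\rho_u=\sum_{u\notin D}c_u\rho_u$, whose coordinate at $v$ in $F$ is $1$. Hence $1$ is the coordinate at $v$ of $\sum_{u\notin D}c_u\psi(\rho_u)$.
\end{proof}

We next delay the paths of $E$ which enter $\Delta$. Let $U$ be the set of vertices of $D$ which lead to $v$ in $\Delta$, arranged as a column. Write their rows as $PU+Qv+R$, and write $a=a_UU+a_vv+a'$, where $R$ and $a'$ do not involve $U\cup\{v\}$. Take a new vertex $\tilde u$ for each $u\in U\cup\{v\}$. For $b\in\La E^0$, let $\tilde b$ be the result of replacing each such $u$ by $\tilde u$. Put $S_N=1+P+\dots+P^{N-1}$. In the \emph{$N$-th delay} of $E$, the rows of $U$ are unchanged and the other rows are
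\[
w:\ \tilde A_w\quad(w\in E^0\setminus(U\cup\{v\})),\qquad v:\ \tilde v,\qquad\tilde v:\ \tilde A_v,\qquad\tilde U:\ P^NU+S_N(Q\tilde v+R).
\]

\begin{lem}\label{delay}
The $N$-th delay is obtained by finitely many allowed moves. The coordinates of $\rho$ at the old vertices outside $U\cup\{v\}$ are unchanged, and the coordinate at $v$ becomes
\begin{equation}\label{cN}
c_v^{(N)}=1-a_v-a_US_NQ+c_UP^NQ,
\end{equation}
where $c_U=(c_u)_{u\in U}$. The same holds if an edge from a vertex $x\notin U\cup\{v\}$ with $c_x=0$ is left pointing at $v$.
\end{lem}

\begin{proof}
Add each $\tilde u$ as a source with row $u$. Replace $A_w$ by $\tilde A_w$ for all old $w\notin U$ at once; this does not affect the rows of $D\setminus U$. Then change the row of $\tilde v$ to $\tilde A_v$ and the row of $v$ to $\tilde v$. Finally expand the rows of $\tilde U$.

Let $\sigma=v-\tilde v$ be the new basic relation at $v$. Modulo the basic relations at $U$ and $\tilde U$, we have $U-\tilde U\equiv S_NQ\sigma$. Hence
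\[
\tilde\rho_U=\rho_U-(1-P)(U-\tilde U)+Q\sigma\equiv P^NQ\sigma .
\]
For $w\notin U$, the element $\tilde\rho_w$ is the new basic relation at $w$, or at $\tilde v$ if $w=v$. The only exception is $w=x$, where $c_x=0$. The lemma now follows from
\[
\rho=\sum_uc_u\tilde\rho_u+(1-a_v)\sigma-a_U(U-\tilde U).\qedhere
\]
\end{proof}

The following lemma trades periodic orbits of $E$ for factors of $c_v$.

\begin{lem}\label{absorb}
Suppose that the top components are infinite and that the following hold.
\begin{enumerate}[\upshape(i)]
\item $E_v$ has an infinite aperiodic top component, and every full vertex of $E$ outside $D\cup\{v\}$ is full in $E_v$.
\item For each $n$, the graph $E_v$ has at least $o_n(\Delta^+)$ periodic orbits of degree $n$ whose vertices are full in $E$.
\item $c_v=\prod_{i=1}^k(1-t^{n_i})$, where $n_1\leq\dots\leq n_k$ are the $k$ smallest degrees, with multiplicity, of the periodic orbits of $\Delta$ through $v$.
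\end{enumerate}
Then finitely many allowed moves change the row of $v$ in $E$ to $a$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=0$ then $c_v=1$. Let $k>0$, put $q=t^{n_1}$, and write $c_v=(1-q)c'$. An orbit of least degree through $v$ is a first-return path. Expanding $a$ along it uses only rows of $D$. This changes neither $c_v$ nor the orbit numbers, and can be undone at the end. So we may assume that $a=qv+b'$. Since the top component of $F$ is infinite, $b'$ leads through $D$ to a full common vertex outside $D\cup\{v\}$.

We shall construct a vertex $y$ with row $qy+b'$ by moves on $E_v$. These moves preserve (ii) and (iii). They also preserve (i), since all the new vertices will be full in $E_v$.

\smallskip
\emph{Step 1: finding a loop.} The graph $\Delta^+$ has an orbit of degree $n_1$ which is not contained in $D$. By (ii), $E_v$ has an orbit of this degree through a full vertex $u\notin D$, and by (i) it lies in the top component of $E_v$. By Lemma~\ref{isolate} we may assume that $A_u=qu+b$. Add a vertex $w$ with row $b$, transfer the loop to a new vertex $z$, and rewrite the rows to obtain
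\[
A_w=b,\qquad A_z=qz+w,\qquad A_u=(1+q)b+q^2z .
\]
Put $\Gamma=E_{\{v,z\}}$. In passing from the earlier graph $E_v$ to $\Gamma$, the component of $u$ has lost one loop of degree $n_1$. Each remaining edge at $u$ has gained a parallel edge whose degree is larger by $n_1$. So this component is still infinite and aperiodic, and $w$ leads to it. It is the top component of $\Gamma$ by Lemma~\ref{comp}(iv). Thus every full vertex of $E$ outside $D\cup\{v,z\}$ is full in $\Gamma$, and so is $b'$.

\smallskip
\emph{Step 2: arranging that $c_z\equiv1$ modulo $1-q$.} The vertex $w$ occurs only in $\rho_w$ and $\rho_z$, and not in $\rho$. Hence $c_w=c_z$. Also $c_v\equiv0$ modulo $1-q$. By Lemma~\ref{bezout}, there is a finite set $Z$ of full vertices outside $D\cup\{v,z\}$ whose coordinates generate $\La/(1-q)$.

Apply Lemma~\ref{mark} to $\Gamma$, with the relation $\rho-c_v\rho_v-c_z\rho_z$, with $\xi=z+A_z$, and with any $H$ which is aperiodic and not a cycle. For $\tau$ close to $1$, the graph $\Gamma_X$ has a $\tau$-rose at $x$. Choose $f_{u'}\in\La$ with $c_z+\sum_{u'\in X}f_{u'}c_{u'}\equiv1$ modulo $1-q$. Multiplying them by a high power of $q$, we may assume that $\|f_{u'}\|<\varepsilon$. Lemma~\ref{perturb}, applied to the graph $E_v$ and the vertex $z$, now gives
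\[
c_z=1+(1-q)c''\qquad\text{with }c''\in\La .
\]
This move leaves $\Gamma_X$ untouched. So by Lemma~\ref{mark}(ii), $w$ and $b'$ still lead to $x$ in $\Gamma$, and $x$ still has its rose. By Lemma~\ref{comp}(iv), $x$ is still full in $\Gamma$.

\smallskip
\emph{Step 3: changing the class of the loop.} In $G_\Gamma$ we have $(1-q)v-b'=c_v\rho_v+c_z\rho_z$ and $\rho_z=(1-q)z-w$. Therefore
\[
b'=w+(1-q)\eta,\qquad\text{where }\eta=v-z-c'\rho_v-c''\rho_z .
\]
With $\Phi(\eta)=q\eta-w$, we get $\eta-\Phi(\eta)=b'$ and
\begin{align*}
-\Phi^m(\eta)&=(1+q+\dots+q^{m-1})w-q^m\eta,\\
\eta-\Phi^m(0)&=(1+q+\dots+q^{m-1})b'+q^m\eta .
\end{align*}
Since $w$ and $b'$ are full in $\Gamma$, both right hand sides are positive for large $m$, by Lemma~\ref{rose}. Lemma~\ref{slide}, applied to $E_v$, gives a new vertex $y$ with $A_y=qy+b'$ and $y=v-c'\rho_v$ in $G_{E_v}$. Thus $v-y$ is a relation of $E$ whose coordinate at $v$ is $c'$.

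\smallskip
\emph{Step 4: the induction.} In $F$, transfer the loop at $v$ to a new vertex, and call it $y$ as well. We are in the setting of \S\ref{setting}, with $D\cup\{y\}$ in place of $D$ and $y$ in place of $a$. The orbit numbers of $\Delta^+$ are unchanged. No row of $D$ involves $y$, so exactly one orbit no longer passes through $v$, namely the loop at $y$. Hence (i)--(iii) hold with $n_2,\dots,n_k$. By induction we can change the row of $v$ in $E$ to $y$ while keeping the rows of $D\cup\{y\}$. Observation (d) then changes it to $qv+b'=a$.
\end{proof}

\begin{prop}\label{exchange}
In the setting of \S\ref{setting}, finitely many allowed moves change the row of $v$ in $E$ to $a$.
\end{prop}

\begin{proof}
\emph{Case 1: no closed path of $\Delta$ leads to $v$.} Then $P$ is nilpotent, $a_v=0$ and $a_US_NQ=0$. By \eqref{cN}, $c_v^{(N)}=1$ for large $N$.

\smallskip
In the remaining cases some closed path of $\Delta$ leads to $v$. Its vertices are full, so it lies in the top component of $F$, and so does $v$.

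\smallskip
\emph{Case 2: the top components are cycles.} Let $n$ be their degree and $q=t^n$. The cycle of $F$ lies in $\Delta$. After expanding along it, we may assume that $a=qv+b'$, where $b'$ is not full. The cycle of $E$ has a vertex $z\notin D$, since otherwise it would be the cycle of $F$. After expanding, $A_z=qz+b$, where $b$ is not full.

Modulo the elements which are not full, the monoid is $\N^n$, and $v$ and $z$ are atoms. Expanding $v$ in $E$ therefore gives $v=t^jz+\eta$, where $\eta\geq0$ is not full. By transferring the loop we may assume that $j=0$. In the same way, expanding in $F$ gives $z=q^mv+\eta'$, where $m\geq0$ and $\eta'\geq0$ is not full. In the notation of Lemma~\ref{slide},
\[
\eta-\Phi(\eta)=b',\qquad\Phi^m(\eta)=-\eta',\qquad\Phi^m(0)\leq0\leq\eta .
\]
These identities involve only the hereditary set of vertices which are not full, so they hold in $G_{E_z}$. We obtain a new vertex $y$ of $E$, with the class of $v$ and with row $qy+b'$. In $F$, transfer the loop at $v$ to $y$. Case~1 applies to the set $D\cup\{y\}$ and changes the row of $v$ to $y$. Observation (d) changes it to $a$.

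\smallskip
\emph{Case 3: the top components are infinite.} We arrange the hypotheses of Lemma~\ref{absorb}.

\smallskip
\emph{Step 1: reduction to period one.} Let $p$ be the common period. Regard $E$ as a graded graph in the variable $t^p$, with vertices $t^iu$ and rows $t^iA_u$ for $0\leq i<p$, and do the same for $F$. Each top component splits into $p$ aperiodic components, which $t$ permutes cyclically and none of which leads to another. Their ideals are the maximal ones among the ideals of components, so they are the same for $E$ and $F$. Keep only the vertices in the new ideal generated by $v$. We are again in the setting of \S\ref{setting}, now with aperiodic top components.

A full vertex of the original graph lies above a translate of $v$, so at most one of its $p$ translates is kept. All the moves below add only full vertices and change only rows of full vertices. They are therefore moves on the original graph, and we may assume that $p=1$.

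\smallskip
\emph{Step 2: the choice of $\tau$.} Choose a finite, strongly connected and aperiodic subgraph of $F$ which contains $v$, all closed paths of $\Delta^+$, and at least one further edge. Its spectral radius is strictly larger than that of $\Delta^+$. So there is a $\tau<1$ for which it is $\tau$-large while $\lambda_{\Delta^+}(\tau)<1$. In particular $v\geq gv$ for some $g\in\La_+$ with $g(\tau)>1$.

We claim that the top component of $E$ has a $\tau$-large subgraph. If not, then all its finite subgraphs have spectral radius less than $1$ at $\tau$, because each lies in a strictly larger aperiodic one. Let $Y$ be the finite set of full vertices whose rows are used to derive $v\geq gv$ in $E$. Let $\theta(u)$ be the sum of $\tau^{d(\mu)}$ over the paths $\mu$ on full vertices which start at $u$ and end at their first vertex outside $Y$. These sums are finite, $\theta(v)>0$, and $\theta$ respects all the rows used. Hence $\theta(v)\geq g(\tau)\theta(v)$, a contradiction.

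We have $o_n(\Delta^+)\leq\tau^{-n}$ for large $n$. For every $n$, the top component of $E$ has at least $o_n(\Delta^+)$ orbits of degree $n$. By Lemma~\ref{rose}(ii), it therefore has a $\tau$-large subgraph $H$ with
\[
o_n(H)\geq o_n(\Delta^+)\qquad\text{for all }n.
\]

\smallskip
\emph{Step 3: the choice of a rose.} Apply Lemma~\ref{mark} with this $H$, with $\xi=2v$, and with $Z$ given by Lemma~\ref{bezout}. Fix $\beta_u\in\La$ with $\sum_{u\in X}\beta_uc_u=1$. Let $e$ be one of the two edges from $x$ to $v$. Removing $e$ and $X$ from the top component leaves a strongly connected graph which contains $x$ and $H'$. Fix a $\tau$-rose at $x$ in this graph. Let $\varepsilon$ and $n_0$ be given by Lemma~\ref{rose}, with $n_0$ so large that $o_n(\Delta^+)\leq\tau^{-n}$ for $n\geq n_0$.

\smallskip
\emph{Step 4: the delay.} Pass to the $N$-th delay, leaving $e$ pointing at $v$. Then $A_x=v+\tilde v=v+A_v$. Consider an old path which has at most $N$ edges, avoids $e$, and begins and ends outside $U$. It gives a path of the same degree in the delay: each passage through $U$ is replaced by a passage through one vertex of $\tilde U$, and $v$ is replaced by $\tilde v$. This assignment is injective and respects concatenation. The orbits contained in $U$ are unchanged.

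So for large $N$, the graph $E_{X\cup\{v\}}$ contains copies of our rose and of the orbits of $H'$ of degree less than $n_0$. It thus contains all the orbits required by Lemma~\ref{absorb}(ii). Moreover, once $N\geq|U|$, a path to $x$ without repeated vertices survives the delay. So every full vertex outside $D\cup\{v\}$ leads to $x$ in $E_v$.

\smallskip
\emph{Step 5: the Euler product.} The generating function of the first-return paths at $v$ in $\Delta$ is $g_\Delta=a_v+a_U(1-P)^{-1}Q$, and
\[
1-g_\Delta=\prod_\gamma\big(1-t^{d(\gamma)}\big),
\]
where $\gamma$ runs over the periodic orbits of $\Delta$ through $v$. Since $\lambda_{\Delta^+}(\tau)<1$, this product converges in the norm $\|\cdot\|$. For the same reason $c_v^{(N)}\to1-g_\Delta$ in norm, by \eqref{cN}. Let $\Pi_N$ be the product over the $\gamma$ of degree at most $N$. The number $\varepsilon$ and the $\beta_u$ do not depend on $N$. So for large $N$ the polynomials
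\[
f_u=\beta_u\big(\Pi_N-c_v^{(N)}\big)
\]
have norm less than $\varepsilon$. Lemma~\ref{perturb} changes $c_v$ to $\Pi_N$, which gives Lemma~\ref{absorb}(iii).

This move does not affect $E_{X\cup\{v\}}$, so Lemma~\ref{absorb}(ii) holds. By Lemma~\ref{mark}(ii), and since each vertex of $X$ keeps an edge to $x$, every full vertex outside $D\cup\{v\}$ still leads to $x$ in $E_v$. The vertex $x$ is full in $E_v$ by Lemma~\ref{comp}(iv). Since $x$ has an edge to $\tilde v$, it leads to the same vertices in $E_v$ as in $E$. Hence its component in $E_v$ is infinite, and it is aperiodic because of the rose. So Lemma~\ref{absorb}(i) holds too, and that lemma completes the proof.
\end{proof}

\subsection{The classification}

We can now prove the main result.

\begin{thm}\label{main}
Let $K$ be a field and let $E$ and $F$ be countable graphs, where $E$ satisfies Condition $(\infty)$. Let $\phi:\M{E}\to\M{F}$ be a $\Z$-module isomorphism.
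\begin{enumerate}[\upshape(i)]
\item $\phi$ is induced by a graded Morita equivalence between $L_K(E)$ and $L_K(F)$ if and only if $o_n(C)=o_n(\phi(C))$ for every component $C$ of $E$ and every $n\geq1$.
\item $\phi$ is induced by a graded isomorphism $L_K(E)\to L_K(F)$ of $K$-algebras if and only if it satisfies the condition in {\upshape(i)} and maps the scale of $\M{E}$ onto the scale of $\M{F}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The condition is necessary by Proposition~\ref{invariant}. For the converse, replace $E$ and $F$ by disjoint graded graphs without sinks, as in \S\ref{gradedsec}, and identify their monoids by $\phi$. We change both graphs by moves while enlarging a finite set $D$ of common vertices with common rows. Initially $D$ is empty. By Lemmas~\ref{comp} and~\ref{moves}, corresponding components always have the same orbit numbers and are both cycles or both infinite.

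Any vertex $v\notin D$ of $F$ can be added to $D$ by changing only $E$. Indeed, first make $v$ and the vertices in its row common, by adding sources of the right classes to $E$. Then apply Proposition~\ref{exchange} to the hereditary subgraphs formed by the vertices in $\id{v}$. Moves on a hereditary subgraph are moves on the whole graph. Finally identify the edges in the two rows of $v$. In the same way, any vertex of $E$ can be added to $D$ by changing only $F$.

Let $E_k$ and $F_k$ be the graphs after $k$ such steps. Let $\Delta_k$ be their common subgraph, formed by the common vertices and the rows of $D$. The inclusions induce injective graded homomorphisms
\[
L_K(E_k)\longleftarrow L_K(\Delta_k)\longrightarrow L_K(F_k),
\]
which are compatible with the embeddings of Lemma~\ref{moves}(ii). An element of $L_K(E_k)$ involves finitely many vertices and rows. We can add these to $D$ without changing $E_k$, and then the element comes from some $L_K(\Delta_l)$. The same holds for $F_k$. All the algebras have countable dimension, so we can schedule the steps in such a way that every element is eventually treated. Then
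\[
\varinjlim L_K(E_k)\cong L\cong\varinjlim L_K(F_k),\qquad\text{where }L=L_K\Big(\bigcup_k\Delta_k\Big).
\]
Thus the two original algebras are full graded corners of $L$. The resulting graded Morita equivalence induces $\phi$, because the common vertices have the same classes on both sides.

\smallskip
(ii) The conditions are necessary, since the scale consists of the elements below the class of an idempotent of degree zero. For the converse we use the usual intertwining argument in $L$. Take increasing finite sums of vertices $p_i$ and $p_i'$ which exhaust the vertices of the original graphs $E$ and $F$. As the scales agree, we may assume that
\[
[p_1]\leq[p_1']\leq[p_2]\leq[p_2']\leq\cdots .
\]
By cancellation and Lemma~\ref{known}(ii), there are partial isometries $x_1,x_2,\dots$ of degree zero, each a sum of monomials and each extending the previous one, with
\[
x_{2i-1}^*x_{2i-1}=p_i,\quad x_{2i-1}x_{2i-1}^*\leq p_i',\quad x_{2i}x_{2i}^*=p_i',\quad x_{2i}^*x_{2i}\leq p_{i+1}.
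\]
For $b\in L_K(E)$ the element $x_ibx_i^*$ is independent of $i$ once $i$ is large. This defines a graded isomorphism onto $L_K(F)$ which induces $\phi$.
\end{proof}

\begin{cor}\label{corunital}
Let $E$ and $F$ be countable graphs with finitely many vertices, where $E$ satisfies Condition $(\infty)$.
\begin{enumerate}[\upshape(i)]
\item $L_K(E)$ and $L_K(F)$ are graded Morita equivalent if and only if $\M{E}\cong\M{F}$ as $\Z$-modules.
\item Conjecture~\ref{conj} holds for $E$ and $F$.
\end{enumerate}
This applies in particular when $E$ has infinitely many edges and $L_K(E)$ is simple.
\end{cor}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{unital}. If $L_K(E)$ is simple, then every vertex leads to every cycle and to every infinite emitter. So if $E$ has an infinite emitter, it has exactly one component, and this component is infinite.
\end{proof}

\begin{cor}\label{corsimple}
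Let $E$ and $F$ be countable graphs whose Leavitt path algebras are graded simple.
\begin{enumerate}[\upshape(i)]
\item If $E$ satisfies Condition $(\infty)$, then $L_K(E)$ and $L_K(F)$ are graded Morita equivalent if and only if $\M{E}\cong\M{F}$ and $o_n(E)=o_n(F)$ for all $n$.
\item Otherwise they are graded Morita equivalent if and only if each graph has a finite component and the adjacency matrices of these components are strong shift equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
Each graph has at most one component, since its monoid is simple. So (i) is a case of Theorem~\ref{main}. If $C$ is a finite component, then $L_K(C)$ is a full graded corner of $L_K(E)$. So (ii) follows from Lemma~\ref{comp} and the theorem of Bilich and Dor-On \cite{BD}: two finite graphs without sinks or sources have graded Morita equivalent Leavitt path algebras exactly when their adjacency matrices are strong shift equivalent.
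\end{proof}

\begin{rmk}
Every map in the proof of Theorem~\ref{main} sends each edge to a sum of monomials $\mu\nu^*$ with orthogonal sources and ranges. So the isomorphism in Theorem~\ref{main}(ii) is defined over $\Z$, and preserves the involution and the diagonal subalgebra. Over $\mathbb C$ it extends to a gauge-equivariant, diagonal-preserving isomorphism $C^*(E)\cong C^*(F)$. In particular, under Condition $(\infty)$ the graded isomorphism class does not depend on the field.
\end{rmk}

\begin{rmk}
Condition $(\infty)$ cannot be dropped from Theorem~\ref{main}. The primitive matrices of Kim and Roush \cite{KR} are shift equivalent, so their graphs have the same talented monoid and the same orbit numbers. By \cite{BD}, their Leavitt path algebras are not graded Morita equivalent.
\end{rmk}

\end{document}
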